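\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\edw}[2]{\mathsf{ed}^w(#1\to #2)}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\bud}{\mathsf{bud}}
\newcommand{\toll}{\mathsf{toll}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\PMW}{\textsc{PMwWE}}

\title{Faster Pattern Matching under Weighted Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

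\begin{document}
\maketitle

\begin{abstract}
\textsc{Pattern Matching with Weighted Edits} (\PMW) asks for the positions of a length-$n$ text at which a length-$m$ pattern occurs with edits of total cost at most $k$. The cost of an edit is a real number, at least $1$, that depends on the characters involved. Charalampopoulos, Kociumaka, and Wellnitz [FOCS'25] solved \PMW{} in $\tOh(nk)$ time and in $\tOh(n+k^4\cdot n/m)$ time. For metrics with integer values up to $W$, they achieved $\tOh(n+k^{3.5}W^4\cdot n/m)$ time. For unit costs, Kociumaka [2026] has since reached $\tOh(n+k^3\cdot n/m)$ time.

We bring the exponent $3$ to the weighted problem. Our deterministic algorithms take
\begin{itemize}
\item $\tOh(n+k^3\cdot n/m)$ time for every metric, with real and unbounded values;
\item $\tOh(n+Wk^3\cdot n/m)$ time for every weight function with real values up to $W$, with neither symmetry nor the triangle inequality assumed; and
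\item $\tOh(n+k^3\cdot n/m)$ time for arbitrary weights if the pattern is not almost periodic, and $\tOh(n+qk^3\cdot n/m)$ time if it is almost periodic with period $q$.
\end{itemize}
Thus, for all metrics and all fixed cost tables, \PMW{} can be solved as fast as the best known algorithms solve its unit-cost special case, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

A search for a pattern $P$ in a text $T$ usually has to tolerate errors, and some errors are more plausible than others. The standard way to express this is a \emph{weight function} $w:\bar\Sigma^2\to\mathbb{R}_{\ge0}$, where $\bar\Sigma=\Sigma\cup\{\varepsilon\}$. Replacing $a$ by $b$ costs $w(a,b)$, deleting $a$ costs $w(a,\varepsilon)$, and inserting $b$ costs $w(\varepsilon,b)$. As usual, $w$ is \emph{normalized}: $w(a,a)=0$, and $w(a,b)\ge1$ for $a\ne b$. We write $\edw{X}{Y}$ for the cost of a cheapest alignment of $X$ onto $Y$. For unit costs, we omit the superscript $w$.

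\begin{center}
\fbox{\parbox{0.93\linewidth}{
\textsc{Pattern Matching with Weighted Edits}, \PMW$(P,T,k,w)$\\[2pt]
\textbf{Input:} Strings $P$ and $T$ of lengths $m$ and $n$, an integer $k>0$, and an oracle for a normalized weight function $w$.\\
\textbf{Output:} $\Occ^w_k(P,T)=\{s : \edw{P}{T[s\dd e)}\le k\text{ for some }e\ge s\}$.}}
\end{center}

Sellers~\cite{Sel80} solved the problem in $\Oh(nm)$ time. For unit costs, this was improved to $\Oh(nk)$ by Landau and Vishkin~\cite{LV89}. For small $k$, it was improved further to $\Oh(n+k^4\cdot n/m)$ by Cole and Hariharan~\cite{CH02}, to $\tOh(n+k^{3.5}\cdot n/m)$ by Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW22}, and very recently to $\tOh(n+k^3\cdot n/m)$ by Kociumaka~\cite{Koc26}.\footnote{The notation $\tOh(\cdot)$ hides factors polylogarithmic in $n$, $m$, and $k$.}

The best bounds with weights are those of Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW25}: $\tOh(nk)$ and $\tOh(n+k^4\cdot n/m)$ in general, and $\tOh(n+k^{3.5}W^4\cdot n/m)$ for metrics with values in $\{0,\dots,W\}$. The last bound rests on three assumptions: the weights are small, integral, and metric. This suggests the following question.

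\begin{quote}\centering
For which weight functions can \PMW{} be solved in $\tOh(n+k^3\cdot n/m)$ time?
\end{quote}

We show that integrality is unnecessary and that either of the other two assumptions suffices. Both cases are governed by one parameter.

\begin{definition}
For an integer $\rho\ge1$, a weight function $w$ is \emph{$\rho$-Lipschitz} if, for all $a,b,c\in\bar\Sigma$,
\[|w(a,c)-w(b,c)|\le\rho\cdot w(a,b)\qquad\text{and}\qquad|w(c,a)-w(c,b)|\le\rho\cdot w(a,b).\]
\end{definition}

\begin{mtheorem}\label{mt:lip}
Given $\rho$ such that $w$ is $\rho$-Lipschitz, \PMW{} can be solved in $\tOh(n+\rho k^3\cdot n/m)$ time.
\end{mtheorem}

Every metric is $1$-Lipschitz, and every normalized function with values in $[0,W]$ is $\lceil W\rceil$-Lipschitz.

\begin{corollary}
\PMW{} can be solved in $\tOh(n+k^3\cdot n/m)$ time if $w$ is a metric, and in $\tOh(n+Wk^3\cdot n/m)$ time if $w$ has values in $[0,W]$.
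\end{corollary}

For real-valued metrics, and even for a fixed non-metric cost table, the exponent of $k$ was $4$ before. Since all costs may be capped at $k+1$, Main Theorem~\ref{mt:lip} also contains the general $\tOh(n+k^4\cdot n/m)$ bound.

Our second result makes no assumption on $w$. Following~\cite{CKW20}, we call $P$ \emph{almost periodic with period $q$} if $q\le m/(128k)$ and fewer than $8k$ edits turn $P$ into a fragment of $Q^\infty$ for a primitive string $Q$ of length $q$.

\begin{mtheorem}\label{mt:gen}
For arbitrary normalized weights, \PMW{} can be solved
\begin{enumerate}
\item in $\tOh(n+k^3\cdot n/m+bk^2)$ time, where $b=|\{\lfloor s/k\rfloor:s\in\Occ_k(P,T)\}|$;
\item in $\tOh(n+k^3\cdot n/m)$ time if $P$ is not almost periodic; and
\item in $\tOh(n+qk^3\cdot n/m)$ time if $P$ is almost periodic with period $q$.
\end{enumerate}
\end{mtheorem}

To put these bounds in context, consider a single weighted edit distance of two length-$m$ strings. It can be computed in $\tOh(m+Wk^2)$ time for small integer weights~\cite{GK25} and in $\Oh(m+k^2)$ time for integer metrics~\cite{Wan26}. For real weights, the algorithm of Cassis, Kociumaka, and Wellnitz~\cite{CaKW23} takes $\tOh(m+\sqrt{mk^3})$ time, which is near-linear for $k\le m^{1/3}$. Our $\tOh(n+k^3\cdot n/m)$ bounds are near-linear in the same range.

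\subsection*{Future Directions and Open Problems}
\begin{itemize}
\item We do not improve the worst case over all weight functions. If $P$ is almost periodic and both $q$ and $\rho$ are at least $k^{1-o(1)}$, the exponent of $k$ in our bounds remains $4$. Whether it can be lowered to $3.5$, as asked in~\cite{CKW25}, is still open.
\item Our algorithms use the additive $\tOh(n)$ term for preprocessing. Unlike the results of~\cite{CKW25,Koc26}, they are not \texttt{PILLAR} algorithms, so they do not transfer to compressed or dynamic strings.
\item We prove no lower bound. The one in~\cite{CKW25} assumes the APSP Hypothesis, which has since been refuted~\cite{AV26}. An exponent below $3$ is open even for unit costs~\cite{Koc26}.
\end{itemize}

\section{Technical Overview}

Throughout this overview, $n=\Oh(m)$, and we aim for $\tOh(m+\rho k^3)$ time.

\subsection{Few Candidate Intervals}
Suppose that the occurrences are confined to $b$ intervals of length $k$. In~\cite{CKW25}, each interval is verified in $\tOh(k^3)$ time. Alternatively, it is verified in $\tOh(k^2)$ time after $\tOh(mk)$ time is spent on the alignment graph of $P$ with itself. Both options are too slow for us.

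We observe that $b$ candidate intervals force $P$ to repeat itself: apart from $\Oh(k)$ edits, all of its content appears within a prefix of length $\Oh(m/b)$. For a parameter $\Lambda$, we preprocess each distinct length-$\Theta(\Lambda)$ window of $P$ in $\tOh(k^2)$ time. An interval is then verified in $\tOh(\Lambda k)$ time, and $\Lambda\approx k+k^2/b$ balances the costs.

The verification adapts known ideas. The locality of optimal alignments and the use of small boxes come from~\cite{CaKW23}. The recursive improvement of a given alignment, the gradual change of weights, and a trade-off between preprocessing and query time go back to~\cite{GK25,BGK25}. We give complete proofs because we have to share the preprocessing between different parts of $P$.

\subsection{The Periodic Case}
Suppose now that $P$ and $T$ are close to fragments of $Q^\infty$. Each shift of $P$ by a whole number of periods yields a natural alignment, called a \emph{rail}. We group the rails into \emph{bands} of width $\Oh(k)$. The \emph{load} of a band measures how much the irregularities of $P$ and $T$ interact in it.

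This outline follows Kociumaka~\cite{Koc26}, who builds on the locked fragments and marks of~\cite{CKW20,CKW22}. His planar variation theorem says, for unit costs, that the load bounds the variation of distances between neighboring rails. He uses it to confine exact computations to narrow regions. We use the same strategy, with three ingredients that let it work for real weights.

First, we prove a weighted variation bound (Corollary~\ref{cor:var}). We put \emph{tolls} of total value $\Oh(\rho k^2)$ on the alignment graph, so that no path gains anything from an interaction. Distances with tolls are easy to estimate. By planarity, removing a toll changes the variation by at most twice its value.

Second, we use matrix--matrix products only during preprocessing. In a band of low load, an isolated group of irregularities acts on the rails as a $(\min,+)$-convolution with a convex sequence. Convolutions commute, so the way in which the groups of $P$ and $T$ interleave is irrelevant.

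Third, the \emph{weighted} distances of $P$ and $T$ from $Q^\infty$ may be far larger than $k$. We raise a cap on the weights step by step. In each step, the tolls show that only $\Oh(\rho k)$ bands can contain an occurrence while being far from periodic. These bands are passed to the algorithm for few intervals.

\section{Preliminaries}

\paragraph*{Alignment Graphs.}
We write $[i\dd j]$ and $[i\dd j)$ for integer intervals. For a sequence $x$ and an interval $I$, we write $x(I)=\sum_{i\in I}x_i$, abbreviated to $x[i\dd j)$ for $I=[i\dd j)$. A string $Q$ is \emph{primitive} if it is not a power of a shorter string. In this case, its $|Q|$ rotations are distinct.

The \emph{alignment graph} of $X$ and $Y$ has vertices $(x,y)\in[0\dd|X|]\times[0\dd|Y|]$. From $(x,y)$, edges lead to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$, at costs $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and $w(X[x],Y[y])$. Such an edge \emph{consumes} the characters that appear in its cost. The vertex $(x,y)$ lies in \emph{row} $x$, in \emph{column} $y$, and on \emph{diagonal} $y-x$. Edges of positive cost are \emph{edits}, and we store a path as the list of its edits. A path of cost $c$ has at most $c$ edits, so its diagonals differ by at most $c$.

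In the graph of $P$ and $T$, let $F(v)$ be the distance from $v$ to the last row. A path \emph{to the last row} stops as soon as it reaches that row. We have $\Occ^w_k(P,T)=\{s:F(0,s)\le k\}\subseteq\Occ_k(P,T)$. We work in the Real RAM and only add, subtract, and compare weights.

\paragraph*{Capped Weights.}
Let $w_t=\min\{w,2^t\}$ for $t\in[0\dd t^*]$, where $t^*=\lceil\log_2(k+1)\rceil$. Then $w_0$ is the unit-cost function, $w_t\le w_{t+1}\le2w_t$, and $w_{t^*}$ has the same paths of cost at most $k$ as $w$.

\begin{lemma}\label{lem:lip}
If $w$ is $\rho$-Lipschitz, then so is every $w_t$. Moreover, for all strings $X,Y,Y'$,
\[|\edw{X}{Y}-\edw{X}{Y'}|\le\rho\cdot\edw{Y}{Y'}\quad\text{and}\quad|\edw{Y}{X}-\edw{Y'}{X}|\le\rho\cdot\edw{Y}{Y'}.\]
\end{lemma}
\begin{proof}
We have $|w_t(a,c)-w_t(b,c)|\le\min\{\rho w(a,b),2^t\}\le\rho w_t(a,b)$, and likewise in the second argument. For the other claim, apply the edits from $Y$ to $Y'$ one at a time. An edit replaces some $a\in\bar\Sigma$ by $b\in\bar\Sigma$. An alignment with $X$ pairs $a$ with some $c\in\bar\Sigma$, where we take $c=\varepsilon$ if $a=\varepsilon$. Pairing $b$ with $c$ instead changes the cost by at most $\rho w(a,b)$. The same holds when the edit is undone.
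\end{proof}

\paragraph*{Propagation.}
Consider a region $R$ of an alignment graph, with \emph{inputs} on its bottom and right boundary and \emph{outputs} on its top and left boundary. To \emph{propagate} a vector $f$ on the inputs is to compute $\min_v(\mathsf{dist}_R(u,v)+f(v))$ for every output $u$. Propagation through adjacent regions composes.

By planarity, the matrix of output-to-input distances is Monge, with unreachable pairs forming staircases. Hence, if there are $\Oh(d)$ inputs and outputs, propagation takes $\tOh(d)$ accesses to this matrix~\cite{SMAWK}. It also yields the minimizers, and two such matrices can be multiplied in $\tOh(d^2)$ time. For an $a\times b$ rectangle, Klein's data structure~\cite{Kle05} is built in $\tOh(ab)$ time. It returns an entry in $\tOh(1)$ time and the underlying path in $\tOh(a+b)$ time.

\begin{lemma}[Dictionaries]\label{lem:dict}
A string $D$ can be preprocessed in $\tOh(|D|^2)$ time for the following task. Let $X$ and $Y$ be given as concatenations of $z$ \emph{pieces} in total, each a fragment of $D$ or an arbitrary single character. Then we can propagate through the alignment graph of $X$ and $Y$, and trace back one optimal path, in $\tOh(z(|X|+|Y|))$ time.
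\end{lemma}
\begin{proof}
Build Klein's data structure for every pair of dyadic fragments of $D$. At query time, split each piece into $\Oh(\log|D|)$ dyadic fragments. This cuts the graph into rectangles of total perimeter $\tOh(z(|X|+|Y|))$. Each rectangle has been preprocessed or has a side of length one. In both cases, it is processed in time near-linear in its perimeter.
\end{proof}

\begin{fact}\label{fct:dense}
Let $x$ be a non-negative sequence with sum $S$. The union of all intervals $I$ with $|I|\le\lambda x(I)$ has at most $2\lambda S$ elements. Within a given range, it can be computed in linear time.
\end{fact}
\begin{proof}
A minimal subfamily with the same union covers each point at most twice. For the computation, use prefix minima and suffix maxima of the prefix sums of $\lambda x_i-1$.
\end{proof}

\paragraph*{Results for Unit Costs.}
We use the following two theorems as black boxes.

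\begin{theorem}[{\cite{Koc26}}]\label{thm:koc}
The set $\Occ_k(P,T)$ can be computed in $\tOh(n+k^3\lceil n/m\rceil)$ time.
\end{theorem}

\begin{theorem}[{\cite{CKW20}; see \cite[Section 7.1]{CKW25}}]\label{thm:struct}
Let $k\le m$ and $n<\frac32m+k$. In $\tOh(m+k^2)$ time, we can either find a string $Q$ witnessing that $P$ is almost periodic, or conclude that $\Occ_k(P,T)$ is covered by $\Oh(k)$ intervals of length $k$.
\end{theorem}

\section{Verifying Many Intervals at Once}\label{sec:verify}

In this section, $w$ is an arbitrary normalized weight function.

\begin{theorem}\label{thm:verify}
Let $n=\Oh(m)$, and suppose that we are given $b$ intervals of the form $[ak\dd(a+1)k)$. In $\tOh(m+k^3+bk^2)$ time, we can compute all values $F(0,s)\le k$ with $s$ in these intervals. For each interval, we also obtain a path attaining the smallest such value, if there is one.
\end{theorem}

Consider an interval with left endpoint $s$. If it contains an occurrence, then $\ed(P,T[s\dd\min\{n,s+m+2k\}))\le4k$. We test this condition, and compute an alignment, in $\Oh(k^2)$ time after near-linear preprocessing~\cite{LV88}. From now on, $b\ge1$ counts the intervals that pass the test.

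A \emph{scale} is a power of two $d\le16k$. We set $\Lambda=\max\{Ck,\lceil k^2/b\rceil\}$ for a large constant $C$.

\subsection{Locality of Shortest Paths}

A fragment $X[x\dd x')$ is a \emph{$d$-copy} if it is a single character or equals $X[x-\delta\dd x'-\delta)$ for some $\delta\in[1\dd d]$. The \emph{$d$-parse} of $X$ cuts it from left to right into longest possible $d$-copies, called \emph{phrases}. A suffix of a $d$-copy is a $d$-copy, so every $d$-copy contains at most one phrase start. The parse takes $\tOh(|X|)$ time to compute: keep the last $d$ suffixes sorted, and compare the current suffix with its two neighbors.

Two paths are \emph{$d$-close} if every diagonal of one is within distance $d$ of every diagonal of the other. The next lemma is a variant of the self-edit distance bound of~\cite{CaKW23}.

\begin{lemma}\label{lem:local}
Let two $d$-close paths, with at most $d$ edits each, cross rows $x$ to $x'$. If they share no vertex strictly between these rows, then $P[x\dd x')$ meets $\Oh(d)$ phrases of the $d$-parse of $P$.
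\end{lemma}
\begin{proof}
Between the two rows, one path $\gamma$ stays strictly to the left of the other path $\gamma'$. Let $x+d<z<x'$, and suppose that $\gamma$ matches $P[z]$ with $T[y]$. Then $\gamma'$ consumes $T[y]$ by an edge that leaves some row $z'\in[z-d\dd z)$. If this edge is a match, then $P[z]=P[z']$. As $z$ grows, $z-z'$ changes only at edits. Hence, $P[x\dd x')$ is a concatenation of $\Oh(d)$ $d$-copies.
\end{proof}

\subsection{Preprocessing the Pattern}

For an integer $a$, we call $P[a\Lambda\dd(a+1)\Lambda)$ a \emph{chunk} and $P[(a-2)\Lambda\dd(a+3)\Lambda)$ its \emph{context}. Suppose that the context fits in $P$, and take its leftmost occurrence in $P$. This occurrence contains a fragment of the form $P[a'\Lambda\dd(a'+3)\Lambda)$ that covers the copy of the chunk together with $\lfloor\Lambda/2\rfloor$ positions on either side. We call this fragment the \emph{window} of the chunk. All windows are found in $\tOh(m)$ time with a suffix array.

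\begin{lemma}\label{lem:windows}
There are $\Oh(m/(b\Lambda)+k)$ distinct windows.
\end{lemma}
\begin{proof}
This is clear if $b=\Oh(1)$. Otherwise, two of the intervals have left endpoints $s<s'$ with $9k\le s'-s=\Oh(m/b)$. Compose the alignment at $s$ with the inverse of the alignment at $s'$. Beyond a prefix of length $\Oh(m/b)$, this cuts $P$ into $\Oh(k)$ parts, each of which is a single character or has an earlier occurrence. The leftmost occurrence of a context therefore starts in that prefix or contains the start of a part.
\end{proof}

We preprocess every window $V$, for every scale $d$ and every function $w_t$, as follows.

Let $\nu-1$ be the number of phrases of the $d$-parse of $V$ that start at position $d$ or later, and let $\ell=\lceil d/\nu\rceil$. If $\nu>d$, we split $V$ into single characters. Otherwise, let $D$ be the concatenation of $V[0\dd2d)$ and of the radius-$\ell$ neighborhoods of these phrase starts. Then $|D|=\Oh(d)$. Every fragment of $V$ of length at most $\ell$ occurs in $D$, because its leftmost occurrence starts before position $d$ or contains a phrase start. We apply Lemma~\ref{lem:dict} to $D$. In either case, we obtain a partition of $V$ into $\Oh(\Lambda\nu/d)$ pieces.

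If the shortest period of $V$ is at most $d$, we also fix a multiple $p\in[d\dd2d)$ of it. Consider $p$ consecutive rows in the middle of the alignment graph of $V$ with itself. We compute the distance matrix of this \emph{slab}, with inputs and outputs on diagonals $[-d\dd d]$. We also store its $(\min,+)$-powers with exponents $1,2,4,\dots$ up to $m$.

Each window takes $\tOh(\Lambda+k^2)=\tOh(k^2)$ time. By Lemma~\ref{lem:windows} and $b\Lambda\ge k^2$, the total is $\tOh(m+k^3)$.

\begin{lemma}\label{lem:solver}
Let $\gamma$ be a path with at most $d$ edits whose rows meet $\Oh(d)$ phrases of the $d$-parse of $P$. Under any $w_t$, in $\tOh(\Lambda d)$ time, we can propagate from the last to the first row of $\gamma$ through a region that contains all paths $d$-close to $\gamma$. In the same time, we can trace back one optimal path of cost $\Oh(d)$.
\end{lemma}
\begin{proof}
We go through the rows chunk by chunk. For $\Oh(1)$ chunks, the context is not contained in the rows of $\gamma$. There, plain dynamic programming takes $\Oh(\Lambda d)$ time. For any other chunk, let $\nu'$ be the number of phrases that its context meets, and let $e$ be the number of edits of $\gamma$ in the rows of the context. The chunk is \emph{clean} if $\nu'=1$ and $e=0$. Summed over the chunks that are not clean, $\nu'+e$ is $\Oh(d)$.

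Consider a chunk that is not clean. Its window $V$ is a substring of its context, so $\nu\le\nu'+1$. Cover the relevant diagonals by $\Oh(\Lambda/d)$ rectangles with at most $d$ rows and $\Oh(d)$ columns. The rows of a rectangle spell a fragment of $V$. Through $\gamma$, its columns spell nearby fragments of $V$, separated by edits. In total, the sides consist of $\Oh(\Lambda\nu'/d+e)$ pieces, so Lemma~\ref{lem:dict} takes $\tOh(\Lambda\nu'+de)$ time. This sums to $\tOh(\Lambda d)$.

The clean chunks form $\Oh(d)$ maximal runs. In a run, $P$ has a period of at most $d$ and $\gamma$ has no edits. Apart from $\Oh(d)$ rows at either end, the graph around $\gamma$ thus consists of copies of the slab stored for any window of the run. We traverse the two ends by Lemma~\ref{lem:dict} and the slabs by $\Oh(\log m)$ stored powers. This takes $\tOh(d)$ time per run.

To trace a path through a power, we find its midpoint in $\Oh(d)$ time and recurse on the halves of positive cost. There are $\Oh(d)$ such halves on each level. Single slabs and all other rectangles are handled by Lemma~\ref{lem:dict}.
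\end{proof}

\subsection{From Local to Global Optimality}

\begin{lemma}\label{lem:opt}
Given a path of $w_t$-cost $c\le4k$, we can compute a $w_t$-shortest path with the same endpoints in $\tOh(1+\Lambda c)$ time.
\end{lemma}
\begin{proof}
A path without edits is shortest. Otherwise, pick an edit such that the parts before and after it cost at most $c/2$ each. Optimize both parts recursively. Let $\gamma_1$ and $\gamma_2$ be the results, and let $\gamma$ be the whole new path. Let $d$ be the smallest scale with $d\ge2c$.

Consider a shortest path $\pi$ with the same endpoints. It is $d$-close to $\gamma$. Let $u$ be its last vertex on $\gamma_1$, and let $v$ be its first vertex on $\gamma_2$. Since $\gamma_1$ and $\gamma_2$ are shortest paths, we may assume that $\pi$ follows $\gamma$ before $u$ and after $v$. By Lemma~\ref{lem:local}, the rows between $u$ and $v$ meet $\Oh(d)$ phrases. It thus suffices to optimize the part of $\gamma$ that extends $\Theta(d)$ phrases to each side of the chosen edit. Lemma~\ref{lem:solver} does this in $\tOh(\Lambda c)$ time.

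The recursion has depth $\Oh(\log k)$, and the costs on each level sum to at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
We process each interval $I$ in rounds $t=0,\dots,t^*$. Round $t$ receives a path $\gamma$ of $w_t$-cost at most $4k$ from a position of $I$ to the last row. In round $0$, this is the unweighted alignment. By Lemma~\ref{lem:opt}, we make $\gamma$ a shortest path between its endpoints.

Fix a scale $d\ge6k$. Every path $\pi$ of cost at most $k$ from $I$ to the last row is $d$-close to $\gamma$. If the $d$-parse of $P$ has $\Oh(d)$ phrases, we propagate the zero vector along all of $\gamma$ by Lemma~\ref{lem:solver}.

Otherwise, pick vertices $u,v\in\gamma$ that lie $\Theta(d)$ phrases after the first row and before the last row, respectively. By Lemma~\ref{lem:local}, $\pi$ meets $\gamma$ before $u$ and after $v$. Hence, it can be rerouted along $\gamma$ through $u$ and $v$ at no extra cost. We propagate the zero vector from the last row to $v$, add the cost of $\gamma$ between $u$ and $v$, and propagate from $u$ to the first row.

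In both cases, we obtain all values $F(0,s)\le k$ under $w_t$ for $s\in I$. If there is none, we stop, since $w_t\le w$. Otherwise, we trace back a cheapest path. Its $w_{t+1}$-cost is at most $2k$, so it serves as the input of the next round.

An interval takes $\tOh(\Lambda k)$ time, and $b\Lambda k=\Oh(k^3+bk^2)$.
\end{proof}

\section{The Structure of Almost Periodic Instances}\label{sec:structure}

In this section and the next, $w$ is $\rho$-Lipschitz, $n<\frac32m+k$, and $Q$ is a primitive string of length $q\le m/(128k)$. We are given two \emph{references}: an alignment of $P$ onto a fragment of $Q^\infty$, and an alignment of a fragment of $Q^\infty$ onto $T$. Each has cost at most $18k$, and each is \emph{optimal} over all choices of the fragment. We set
\[K=36k,\qquad\tau=4K,\qquad r=\lceil\tau/q\rceil.\]

\subsection{Cells, Rails, and Bands}

Cutting the references at the multiples of $q$ yields decompositions $P=P_0\cdots P_h$ and $T=T_0\cdots T_{h'}$ into \emph{periods}. In each string, the first period is aligned with a proper suffix of $Q$, the last one with a proper prefix of $Q$, and every \emph{inner} period with $Q$. Let $p_i$ and $t_u$ be the starting positions of $P_i$ and $T_u$. Let $\alpha_i$ and $\beta_u$ be their costs in the references; these sum to at most $K$. A period is \emph{plain} if its cost is $0$. Otherwise, its cost is at least $1$.

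Optimality of the references implies, for all $\ell\ge0$ and all ranges of inner periods, that
\begin{equation}\label{eq:opt}
\edw{P_i\cdots P_{i'-1}}{Q^\ell}\ge\alpha[i\dd i')\qquad\text{and}\qquad\edw{Q^\ell}{T_u\cdots T_{u'-1}}\ge\beta[u\dd u').
\end{equation}
Indeed, a cheaper alignment could be spliced into the reference. In particular, inner periods are non-empty. The first inequality also holds for a range that starts with $P_0$, with any suffix of $Q^\ell$ in place of $Q^\ell$. Likewise, it holds for a range that ends with $P_h$, with any prefix of $Q^\ell$.

The \emph{cell} $(i,u)$ is the rectangle of the alignment graph spanned by $P_i$ and $T_u$, including its boundary. For $i,u\ge1$, its top-left vertex $(p_i,t_u)$ is the \emph{corner} $(i,u)$. Both have \emph{shift} $u-i$. A \emph{trivial step} is the zero-cost traversal, from corner to corner, of a cell with two plain inner periods.

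The \emph{rail} $j$ connects consecutive corners of shift $j$ by shortest paths. Within its last cell, it takes a shortest path to the last row. By Lemma~\ref{lem:lip} and~\eqref{eq:opt},
\begin{equation}\label{eq:rail}
\begin{minipage}{0.85\linewidth}
a rail costs at most $\alpha_i+\rho\beta_u$ in cell $(i,u)$. It costs exactly $\alpha_i+\beta_u$ if both periods are inner and one of them is plain.
\end{minipage}
\end{equation}

For a path $\pi$, let $\alpha(\pi)$ and $\beta(\pi)$ be the total costs of the periods of $P$ and of $T$ from which $\pi$ consumes a character. The \emph{budget} of $\pi$ is $\bud(\pi)=\alpha(\pi)+\beta(\pi)$. Its \emph{length} $\ell(\pi)$ is the number of inner periods that it consumes entirely, counted in whichever string gives more.

\begin{lemma}\label{lem:len}
Let $\pi$ be a path.
\begin{enumerate}
\item If $\pi$ contains no trivial step, then $\ell(\pi)\le\cost(\pi)+4\bud(\pi)$.
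\item If $\pi$ contains a corner of shift $j$, then all cells that it touches have shifts within $(\cost(\pi)+\bud(\pi))/q+1$ of $j$. If it contains corners of two different shifts, then $\cost(\pi)\ge q-\bud(\pi)$.
\item If $\pi$ leads from the first to the last row and costs at most $k$, then it contains a corner.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the inner periods of $P$ that $\pi$ consumes entirely. All but $\cost(\pi)+\alpha(\pi)$ of them are plain and matched exactly with disjoint length-$q$ fragments of $T$. If such a fragment overlaps only plain periods, then by primitivity it is a period of $T$, and we have a trivial step. A period $T_u$ that is not plain overlaps at most $|T_u|/q+2\le4\beta_u$ of the fragments. Without trivial steps, the count is thus at most $\cost(\pi)+\alpha(\pi)+4\beta(\pi)$. The count for $T$ is symmetric, which proves the first claim.

For $\cost(\pi)\le k$, the bound on the count is at most $91k$. But $P$ has at least $(m-18k)/q-2\ge108k$ inner periods. This proves the third claim.

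For the second claim, consider the subpath between the corner $(i,u)$ and a later vertex in the cell $(i',u')$. Up to an error of $\alpha(\pi)$, it consumes between $(i'-i)q$ and $(i'-i+1)q$ characters of $P$. If it ends at the corner $(i',u')$, the number is $(i'-i)q$ up to the same error. The analogous statements hold for $T$, and the two numbers differ by at most $\cost(\pi)$. Vertices before the corner are treated symmetrically.
\end{proof}

Let $B[a,a']$ be the union of the cells with shifts in $[a\dd a']$. For an integer $J$, the \emph{band} $J$ is
\[B_J=B[(J-2)r,\,(J+2)r].\]
A \emph{$J$-path} is a path of cost at most $k$ from the first to the last row whose first corner has a shift in $[Jr\dd(J+1)r)$. By Lemma~\ref{lem:len}, every path of cost at most $k$ from the first to the last row is a $J$-path for some $J$. Since $(k+K)/q<r$, it lies in $B_J$. All $J$-paths start in a known interval of length $\Oh(k)$, because the diagonals $t_{i+j}-p_i$ of the possible first corners differ by $\Oh(k)$.

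A band is \emph{inner} if, for all $i\in[0\dd h]$ and $|j-Jr|\le6r$, the period $T_{i+j}$ is inner. There are $\Oh(m/k)$ inner bands. Only $\Oh(1)$ other bands, next to the ends of $T$, can have $J$-paths. From now on, all bands are inner.

We cut each path in $B_J$ at its corners with shifts in $[(J-2)r\dd(J+2)r]$, and we call the parts \emph{arcs}. A \emph{first arc} starts in the first row instead of at a corner, and a \emph{last arc} ends in the last row. An arc either is a trivial step or contains none. An arc between corners of different shifts is a \emph{switch}.

\subsection{Tolls}

The \emph{core} $C_P$ is the union of the first $30K$ indices of $[0\dd h]$, the last $30K$ indices, and all intervals $I$ with $|I|\le11\alpha(I)$. The core $C_T$ is the union of all intervals $I$ with $|I|\le11\beta(I)$. The \emph{toll} of the cell $(i,u)$ is
\[\theta(i,u)=(\rho+1)\bigl(\beta_u\cdot\mathbf{1}[i\in C_P]+\alpha_i\cdot\mathbf{1}[u\in C_T]\bigr).\]
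A path pays this toll if it contains a vertex of $[p_i\dd p_{i+1})\times[t_u\dd t_{u+1})$, where $p_{h+1}=m$. For an arc, we ignore its final vertex. Then different arcs of a path pay different tolls.

Let $\mu(j)$ be the total toll of the cells with shifts $j-1$, $j$, and $j+1$. The \emph{load} of band $J$ is $\mu_J=\sum_{|j-Jr|\le2r}\mu(j)$. By Fact~\ref{fct:dense}, both cores have size $\Oh(k)$. Hence, only $\Oh(k^2)$ tolls are non-zero, all loads can be computed in $\tOh(m+k^2)$ time, and
\begin{equation}\label{eq:load}
\textstyle\sum_J\mu_J=\Oh(\rho k^2).
\end{equation}

\begin{lemma}\label{lem:toll}
Every arc $e$ satisfies $\cost(e)+\toll(e)\ge\bud(e)$.
\end{lemma}
\begin{proof}
We may assume that $\cost(e)<\bud(e)$. Then $e$ is not a trivial step, and Lemma~\ref{lem:len} gives $\ell(e)\le5\bud(e)$.

Suppose that $e$ joins the corners $(i,u)$ and $(i',u')$, and that $\alpha(e)\ge\beta(e)$. Then $[i\dd i']$ has at most $10\alpha(e)+1\le11\alpha(e)$ elements, so it lies in $C_P$. For each period $T_{u''}$ that it consumes, $e$ pays the toll of a cell $(i'',u'')$ with $i''\in[i\dd i']$. Hence, $\toll(e)\ge(\rho+1)\beta(e)$. On the other hand, Lemma~\ref{lem:lip} and~\eqref{eq:opt} give
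\[\cost(e)\ge\edw{P_i\cdots P_{i'-1}}{Q^{u'-u}}-\rho\beta(e)\ge\alpha(e)-\rho\beta(e).\]
Adding the two inequalities proves the claim. The case $\alpha(e)<\beta(e)$ is symmetric.

A first or last arc has length at most $5K$, so the indices of its rows lie in $C_P$. The same two inequalities hold, now by the variants of~\eqref{eq:opt} for $P_0$ and $P_h$.
\end{proof}

Fix a band $J$, and let $F_J(v)$ be the distance within $B_J$ from $v$ to the last row. For a corner $v=(i,i+j)$ with $|j-Jr|\le2r$, define
\[\Phi(v)=\alpha[i\dd h]+\beta[i+j\dd h+(J-2)r).\]

\begin{lemma}\label{lem:base}
Every path in $B_J$ from $v$ to the last row has budget at least $\Phi(v)$. The cost and the toll of the rail from $v$ sum to at most $\Phi(v)+3\mu(j)$.
\end{lemma}
\begin{proof}
The first claim holds because every such path ends in column $t_{h+(J-2)r}$ or later.

The core $C_P$ contains $h$ and every index $i'$ with $\alpha_{i'}>0$. By~\eqref{eq:rail}, the rail thus costs at most $\alpha_{i'}+\beta_u+\theta(i',u)$ in each cell $(i',u)$. In total, this is at most $\alpha[i\dd h]+\beta[i+j\dd h+j]+\mu(j)$. Each period $T_u$ that appears here but not in $\Phi(v)$ satisfies $u-j\ge h-4r$, so $u-j\in C_P$. These periods contribute at most $\mu(j)$. Finally, the rail pays tolls only at shifts $j-1$, $j$, and $j+1$.
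\end{proof}

\begin{lemma}\label{lem:filter}
If a $J$-path exists, then the periods of $P$ and the periods of $T$ that span $B_J$ have total cost at most $k+2\mu_J$.
\end{lemma}
\begin{proof}
Summing Lemma~\ref{lem:toll} over the arcs shows that the $J$-path has budget at most $k+\mu_J$. Any period $T_u$ of the band that the path does not consume is among the first or last $4r+2$ of them. It belongs to a cell $(i,u)$ of $B_J$ with $i\in C_P$. These periods thus cost at most $\mu_J$ in total.
\end{proof}

\subsection{Bounding the Variation}

The \emph{variation} of a sequence $f$ is $\sum_j|f_{j+1}-f_j|$.

\begin{lemma}\label{lem:planar}
Consider $B_J$ with arbitrary non-negative edge costs, and let $G(v)$ be the distance from $v$ to the last row. Let $G'(v)$ be this distance when paths that meet a given rectangle $X$ of vertices pay an extra $\theta\ge0$. Then, along any row, $G'-G$ has variation at most $2\theta$.
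\end{lemma}
\begin{proof}
The function $D=G'-G$ has values in $[0,\theta]$. It therefore suffices to prove that $D$ is unimodal, that is, $D(v_2)\ge\min\{D(v_1),D(v_3)\}$ for vertices $v_1,v_2,v_3$ in left-to-right order on the row.

Let $\pi$ attain $G'(v_2)$. If $\pi$ meets $X$, then $D(v_2)=\theta$. Otherwise, the part of $X$ on or below our row lies on one side of $\pi$. Suppose that it lies on the left; otherwise, use $v_1$ in place of $v_3$. Let $\pi_3$ attain $G(v_3)$. If $\pi_3$ avoids $X$, then $D(v_3)=0$. Otherwise, $\pi_3$ meets $\pi$ before it meets $X$. Exchange the tails of the two paths at their first common vertex. The new path from $v_3$ avoids $X$, so
\[G'(v_3)+G(v_2)\le G(v_3)+G'(v_2).\]
This means that $D(v_3)\le D(v_2)$.
\end{proof}

We arrive at a weighted counterpart of the planar variation theorem of~\cite{Koc26}.

\begin{corollary}\label{cor:var}
Let $i\ge1$, and suppose that $T_{i+j}$ is plain whenever $|j-Jr|\le2r$. Then the values of $F_J$ at the corners $(i,i+j)$ with $|j-Jr|\le2r$ have variation $\Oh(\mu_J)$.
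\end{corollary}
\begin{proof}
Let $F'_J$ be the distance with all tolls paid. A toll can be charged on the edges that leave its rectangle, so we can add the tolls one at a time and apply Lemma~\ref{lem:planar} to each. Hence, $F'_J-F_J$ has variation at most $2\mu_J$.

By Lemmas~\ref{lem:toll} and~\ref{lem:base}, the corner $v$ of shift $j$ satisfies $0\le F'_J(v)-\Phi(v)\le3\mu(j)$. By assumption, $\Phi(v)$ does not depend on $j$. So $F'_J$ has variation at most $6\mu_J$ on these corners.
\end{proof}

\section{An \texorpdfstring{$\tOh(m+\rho k^3)$}{O(m+rho k3)}-time Algorithm for Almost Periodic Instances}\label{sec:periodic}

A $J$-path is \emph{optimal} if it is a shortest path from its start to the last row. To \emph{solve} band $J$ is to compute a subset of $\Occ^w_k(P,T)$ that contains the starts of all optimal $J$-paths.

\begin{theorem}\label{thm:periodic}
In the setting of Section~\ref{sec:structure}, all inner bands can be solved in $\tOh(m+\rho k^3)$ time.
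\end{theorem}

\subsection{Propagating through a Band}\label{sec:prop}

If $q\le\tau$, then a band is $\Oh(k)$ columns wide. If $q>\tau$, then $r=1$, and we compute with a narrower region. Cut $Q$ into \emph{units} of lengths between $\tau/2$ and $\tau$, and cut $P$ and $T$ accordingly. Every unit of $P$ corresponds, at shift $J$, to a unit of $T$. Keep only the rectangles that it spans with this unit and with the two next units on either side. Since $k+K<\tau/2$, this region contains every path of cost at most $k$ through a corner of shift $J$. For $q>\tau$, propagation through $B_J$ always refers to this region.

\begin{lemma}\label{lem:prop}
After $\tOh(m+k^3)$-time preprocessing, the following holds for every range of periods of $P$. Here, $e$ is the number of reference edits in the periods that span the traversed region.
\begin{enumerate}
\item We can propagate through the corresponding rows of $B_J$ in $\tOh(k(e+1))$ time.
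\item If $q\le\tau$, $B[a,a']\subseteq B_J$, and $e\le q$, then we can propagate through the corresponding rows of $B[a,a']$ in $\tOh((a'-a+1)q(e+1))$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\le\tau$, and apply Lemma~\ref{lem:dict} to a length-$\Theta(k)$ prefix of $Q^\infty$. Consider $B[a,a']$ with $z=a'-a+1$ shifts. In both claims, its width is $\Oh(zq)$.

The part of $B[a,a']$ that belongs to at most $z$ consecutive periods of $P$ consists of a rectangle and two staircases of cells. Halving the staircases recursively splits it into rectangles of total perimeter $\tOh(zq)$, such that every period is used by $\Oh(\log z+1)$ of them. A side with $e'$ reference edits consists of $\Oh(e'+1)$ pieces. Hence, we traverse this part in $\tOh(zq)$ time, plus $\tOh(zq)$ time per edit.

We cover all periods that are not plain, as well as $P_0$ and $P_h$, by $\Oh(e+1)$ such parts. Between them, all periods are plain. There, we use precomputed matrices for $2^i$ plain periods. Over all $z\le4r+1$ and all $i$, these matrices take $\tOh(rk^2)=\tOh(k^3)$ time to build.

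For $q>\tau$, we proceed unit by unit. Each of the $\Oh(q/k)$ units of $Q$ gets a dictionary, formed by the nearby units of $Q^\infty$, and a matrix for the edit-free case. We store a segment tree over these matrices and the $2^i$-th powers of their product. This takes $\tOh(qk)=\tOh(m)$ time.
\end{proof}

A \emph{tile} consists of the rows of the periods with indices in $[Ir\dd(I+1)r)$. It is \emph{$P$-dirty} if it contains $P_0$, $P_h$, or a period that is not plain. It is \emph{$T$-dirty} in band $J$ if one of its cells in $B_J$ involves a period of $T$ that is not plain.

\begin{lemma}\label{lem:run}
After $\tOh(m+k^3)$-time preprocessing, we can propagate in $\tOh(k)$ time through any run of consecutive tiles of $B_J$ that has no $T$-dirty tile or has no $P$-dirty tile.
\end{lemma}
\begin{proof}
The distance matrix of a tile that is not $T$-dirty depends only on $I$. That of a tile that is not $P$-dirty depends only on $I+J$. This gives two sequences of matrices. In each, all but $\Oh(k)$ matrices are equal, and Lemma~\ref{lem:prop} computes the distinct ones in $\tOh(k^3)$ total time. Build a segment tree over each sequence, sharing the nodes without dirty tiles. It has $\tOh(k)$ distinct nodes, each of which takes $\tOh(k^2)$ time.
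\end{proof}

\subsection{Zones and Blocks}\label{sec:zones}

Let $L=C\rho r$ for a sufficiently large constant $C\ge1000$. The \emph{frame} of $T$ is the union of all intervals $I$ with $|I|\le L\beta(I)$. The frame of $P$ is defined in the same way from $\alpha$, after adding $K$ to $\alpha_0$ and $\alpha_h$. Frames play the role of the locked fragments of~\cite{CKW20}. They contain all periods that are not plain.

In each string, extend the frame by $L$ indices in both directions, round outwards to multiples of $r$, and fill all gaps shorter than $L$. The resulting maximal intervals are the \emph{zones}. By Fact~\ref{fct:dense}, there are $\Oh(k)$ zones, and their total length is $\Oh(Lk)$.

In band $J$, we place the index $u$ of $T$ at the index $u-Jr$ of $P$. We then merge zones at distance less than $L$ into \emph{blocks}. The blocks that contain $0$ or $h$, and those with several zones, are \emph{mixed}. Every other block is an \emph{isolated} zone. Consecutive blocks are separated by a \emph{gap} of length at least $L$, and the boundaries of the gaps are the \emph{cuts}.

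An index $i$, and its row $p_i$, is \emph{free} if it is at distance more than $3r$ from both frames. All indices within distance $L/2$ of a gap are free. The cells of $B_J$ that touch a free row involve only plain periods.

\begin{lemma}\label{lem:mixed}
In $\tOh(m+\rho k^3)$ total time, we can find the mixed blocks of all bands and propagate one vector through each. Their total number is $\Oh(m/k+\rho k^2)$.
\end{lemma}
\begin{proof}
A zone $Y$ of $P$ and a zone $Z$ of $T$ are at distance less than $L$ in $\Oh((|Y|+|Z|)/r)$ bands. Over all pairs, this gives $\Oh(\rho k^2)$ incidences, which we list by band. They determine the mixed blocks.

The zones of $P$ contain $\Oh(\rho k)$ tiles, and each tile is $T$-dirty in $\Oh(k)$ bands. Split the mixed blocks around these $T$-dirty tiles and at the endpoints of the zones of $P$. Over all bands, this yields $\Oh(m/k+\rho k^2)$ parts.

Lemma~\ref{lem:run} applies to every part, except for single tiles that are both $P$-dirty and $T$-dirty. Such a tile with $x$ reference edits in $P$ and $y\ge1$ in $T$ takes $\tOh(k(x+1)y)$ time by Lemma~\ref{lem:prop}. The products $(x+1)y$ sum to $\Oh(k^2)$.
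\end{proof}

\begin{lemma}\label{lem:sparse}
Let $e$ be an arc between two corners that meets a free row and is not a trivial step. Then $\cost(e)\ge\ell(e)/2$ and $\cost(e)\ge100\rho\cdot\bud(e)$. If $e$ lies on a shortest path in $B_J$, then it is a switch.
\end{lemma}
\begin{proof}
Let $e$ join the corners $(i,u)$ and $(i',u')$. Each of the intervals $[i\dd i']$ and $[u\dd u']$ contains an index outside the respective frame. Hence, $\bud(e)\le2(\ell(e)+1)/L\le\ell(e)/(250\rho)$. Both inequalities now follow from Lemma~\ref{lem:len}. If $e$ is not a switch, then by~\eqref{eq:rail} the rail joins its endpoints at cost at most $\rho\cdot\bud(e)<\cost(e)$.
\end{proof}

A first or last arc of cost at most $\rho K$ has length at most $5\rho K$. It stays in the frame of $P$ and meets no free row. This applies to all $J$-paths. It also applies to all shortest paths from corners, because a rail costs at most $\rho K$.

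\subsection{Bands of Low Load}\label{sec:calm}

We call band $J$ \emph{calm} if every optimal $J$-path has the following property: its arcs that meet free rows and are not trivial steps have total length at most $L/10$.

\begin{lemma}\label{lem:iscalm}
If $q>\tau$ or $\mu_J\le r$, then band $J$ is calm.
\end{lemma}
\begin{proof}
If $q>\tau$, then a switch costs at least $q-K>k$. By Lemma~\ref{lem:sparse}, there are no such arcs at all.

Otherwise, consider an optimal $J$-path from its first corner $v$ onwards. By Lemma~\ref{lem:base}, its cost is at most $\Phi(v)+3\mu_J$ and its budget is at least $\Phi(v)$. Its toll is at most $\mu_J$. So the quantities $\cost(e)+\toll(e)-\bud(e)$ of its arcs sum to at most $4\mu_J\le4r$. By Lemma~\ref{lem:toll}, they are all non-negative. By Lemma~\ref{lem:sparse}, each arc in question contributes at least $\ell(e)/3$. The total length is therefore at most $12r\le L/10$.
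\end{proof}

\begin{lemma}\label{lem:calm}
All calm bands can be solved in $\tOh(m+\rho k^3)$ total time.
\end{lemma}
\begin{proof}
We first bring the paths into a normal form.

\begin{claim}\label{clm:normal}
Every optimal $J$-path can be modified, keeping its start and its cost, so that it follows a single rail through each gap and through $3r$ periods on either side of it.
\end{claim}
\begin{proof}
Extend the gap by $L/2$ indices on both sides. All indices of the resulting range are free. The first corner of the path in this range lies within $L/10$ of the top of the range, and the last one lies within $L/10$ of its bottom. Between these two corners, all periods are plain. An arc there can thus be translated by any number of periods along the rails, without changing its cost. Move all trivial steps behind the other arcs. The other arcs then end within $L/5$ of the top of the range.
\end{proof}

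\textbf{Kernels.}
Consider a zone $[i\dd i')$ of $P$, or a zone $[u\dd u')$ of $T$, that consists of inner periods. For $|\Delta|\le r$, its \emph{kernel} is
\[\kappa(\Delta)=\edw{P_i\cdots P_{i'-1}}{Q^{i'-i+\Delta}}\qquad\text{or}\qquad\kappa(\Delta)=\edw{Q^{u'-u-\Delta}}{T_u\cdots T_{u'-1}},\]
respectively. Kernels are convex. Indeed, in the alignment graph of a string $X$ and $Q^{\ell+1}$, a path from $(0,0)$ to $(|X|,(\ell+1)q)$ meets every path from $(0,q)$ to $(|X|,\ell q)$. Exchanging their tails yields two alignments of $X$ onto $Q^\ell$. The argument for $T$ is symmetric.

We replace values above $k$ by $\infty$, which preserves convexity. A kernel is then computed by one propagation from a single corner, with the other string replaced by a power of $Q$. By Lemma~\ref{lem:prop}, this takes $\tOh(k^2)$ time for all zones.

The $(\min,+)$-convolution of two convex sequences is convex, and it is obtained in linear time by merging their slopes. For each string, we build a segment tree over its zones. Its nodes store the convolutions of the kernels, restricted to $|\Delta|\le r$.

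\textbf{Algorithm.}
We process the band from the bottom to the top and maintain one value per rail. Values above $k$ are replaced by $\infty$.

Through a mixed block, we propagate by Lemma~\ref{lem:mixed}. The inputs are the maintained values at the corners of its lower cut and $\infty$ elsewhere. We read the outputs at the corners of its upper cut. The last block starts from the zero vector instead. The first block yields values on the first row, and we report the positions with values at most $k$.

The isolated zones between two consecutive mixed blocks form a range of zones of $P$ and a range of zones of $T$. We obtain the convolution $\kappa$ of all their kernels from the two segment trees. We then replace the maintained vector $f$ by $j\mapsto\min_\Delta(\kappa(\Delta)+f_{j+\Delta})$. Since $\kappa$ is convex, this is a Monge matrix--vector product, and the whole step takes $\tOh(r)$ time. The running time thus follows from Lemma~\ref{lem:mixed}.

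\textbf{Correctness.}
We have $\kappa(\Delta)\ge|\Delta|q-\sigma$ for the kernel of a zone of reference cost $\sigma$. Hence, whenever kernel values at $\Delta_1,\Delta_2,\dots$ sum to at most $k$, we have $\sum_i|\Delta_i|\le(k+K)/q<r$. Restricting the convolutions therefore loses nothing.

A path in the normal form of Claim~\ref{clm:normal} passes all cuts at corners. It enters and leaves each isolated zone of $P$ at corners in the boundary rows of the zone. It enters and leaves each isolated zone of $T$ at corners in the boundary columns. In between, the other string is plain. So the path pays at least the respective kernel value in every isolated zone, and its start is reported.

Conversely, consider a finite value produced by a convolution step. It is a sum of some $f_{j+\Delta}$ and of one kernel value per zone. Take the underlying alignments in the order in which their zones appear in the band, and connect them by trivial steps. All shifts stay within $3r$ of $Jr$, and the zones are at least $L$ apart. Hence, the alignments do not overlap, and each faces only plain periods of the other string. The result is a path of exactly that cost, so every reported position is an occurrence.
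\end{proof}

\subsection{Bands of High Load}

\begin{lemma}\label{lem:heavy}
If $q\le\tau$ and $\mu_J>r$, then band $J$ can be solved in $\tOh(k\mu_J)$ time, plus one propagation through each of its mixed blocks.
\end{lemma}
\begin{proof}
The cuts split $B_J$ into \emph{stages}: mixed blocks, isolated zones, and gaps. A stage is \emph{thin} if it is a gap or an isolated zone of reference cost $\sigma\le q/100$. For a gap, we set $\sigma=0$. By~\eqref{eq:rail}, every rail of the band crosses a thin stage at cost exactly $\sigma$.

\textbf{Algorithm.}
We process the stages from the bottom to the top, starting with the zero vector. At each cut, we store values for all corners and for some other vertices. Missing values count as $\infty$. Through a stage that is not thin, we propagate in all of $B_J$.

For a thin stage, let $f_j$ be the value at the corner of shift $j$ on its lower cut. An interval $[a\dd a']$ of shifts of the band, with $a<a'$, is \emph{steep} if the variation of $f$ on it is at least $(a'-a)q/5$. We merge intersecting steep intervals. For each resulting interval $[a\dd a']$, we propagate through $B[a,a']$. In addition, we lower the value at the corner of shift $j$ on the upper cut to $f_j+\sigma$ if this is smaller.

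In the end, we report the positions of the first row with values at most $k$.

\textbf{Correctness.}
Every stored value is the cost of a path in $B_J$. The next claim shows that we miss no shortest path.

\begin{claim}\label{clm:steep}
Consider a thin stage, and suppose that $f$ agrees with $F_J$ at the corners of its lower cut. Let $\pi$ be a shortest path in $B_J$ to the last row from a corner on or above the upper cut. Then one of the following holds.
\begin{itemize}
\item The path $\pi$ crosses the stage from a corner to a corner of the same shift, at cost $\sigma$.
\item All cells of $B_J$ that $\pi$ touches in the rows of the stage have shifts in one steep interval.
\end{itemize}
\end{claim}
\begin{proof}
Let $\pi'$ consist of the arcs of $\pi$ that meet the rows of the stage, including its two cuts. It leads from a corner $v$ of some shift $j$ to a corner $v'$ of some shift $j'$.

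Suppose that $\pi'$ contains no switch. By Lemma~\ref{lem:sparse}, its arcs that meet the cuts are trivial steps. So $\pi$ passes both cuts at corners of shift $j$. Between them, it pays at least $\sigma$ by~\eqref{eq:opt}, and it pays no more than the rail.

Now suppose that $\pi'$ contains a switch, and let $c=\cost(\pi')$. Only its first and last arcs can leave the rows of the stage, and they meet the cuts. By Lemma~\ref{lem:sparse}, we have $\bud(\pi')\le\sigma+c/100$. Since $c\ge q-\bud(\pi')$, it follows that $c\ge0.98q$.

Follow the rail $j$ from $v$ to the lower cut. Above the stage, every period of this rail that is not plain is consumed by the first arc of $\pi'$, because the periods near the cut are plain. By~\eqref{eq:rail} and Lemma~\ref{lem:sparse}, this part of the rail costs at most $c/100$. Hence, $F_J(v)\le c/100+\sigma+f_j$. In the same way, the rail $j'$ from the lower cut to $v'$ shows that $f_{j'}\le c/100+F_J(v')$. As $F_J(v)=c+F_J(v')$, we obtain
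\[f_j-f_{j'}\ge c-c/50-\sigma\ge0.96c.\]

Let $[a\dd a']$ be the range of the shifts of the cells of $B_J$ that $\pi'$ touches. It contains $j$ and $j'$. By Lemma~\ref{lem:len},
\[a'-a\le2(c+\bud(\pi'))/q+2\le4.2c/q.\]
So $(a'-a)q/5\le0.84c$, and the interval is steep.
\end{proof}

We now argue by induction over the cuts, from the bottom to the top. Take a shortest path in $B_J$ from a corner on the current cut. By Claim~\ref{clm:steep}, the algorithm accounts for the part of this path in every thin stage below. All other stages are processed in full. Hence, the stored values equal $F_J$ at all corners of all cuts.

An optimal $J$-path reaches its first corner within the first block, which is processed in full. From there on, the same argument applies. So its start is reported.

\textbf{Running time.}
There are $\Oh(k/q)=\Oh(r)$ isolated zones that are not thin, and each takes $\tOh(k)$ time by Lemma~\ref{lem:run}.

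In a thin stage, $f$ has variation $\Oh(\mu_J)$ by Corollary~\ref{cor:var}. By Fact~\ref{fct:dense}, the merged steep intervals are found in $\tOh(r)$ time and contain $\Oh(\mu_J/q)$ shifts in total. By Lemma~\ref{lem:prop}, a thin stage with $e$ reference edits thus takes $\tOh(r+\mu_J(e+1))$ time. There are $\Oh(k)$ stages and $\Oh(k)$ reference edits. Since $r<\mu_J$, the total is $\tOh(k\mu_J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Compute all loads. Apply Lemma~\ref{lem:calm} to the bands covered by Lemma~\ref{lem:iscalm}, and apply Lemma~\ref{lem:heavy} to all others. The running time follows from~\eqref{eq:load} and Lemma~\ref{lem:mixed}.
\end{proof}

\section{Wrap-up: Proofs of the Main Theorems}

If $m\le1000k^2$, then the $\tOh(nk)$-time algorithm of~\cite{CKW25} meets all claimed bounds. Otherwise, we cover $T$ by $\Oh(n/m)$ overlapping fragments of length less than $\frac32m+k$, so that every fragment of length at most $m+k$ lies in one of them. We treat each of them as a separate text.

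For such a text, we compute $\Occ_k(P,T)$ by Theorem~\ref{thm:koc} and apply Theorem~\ref{thm:struct}. If $\Oh(k)$ intervals of length $k$ cover $\Occ_k(P,T)$, then Theorem~\ref{thm:verify} finishes the job in $\tOh(m+k^3)$ time. Otherwise, we obtain a string $Q$. We use the following consequence of its primitivity.

\begin{fact}\label{fct:sync}
Suppose that two alignments between a string $X$ and fragments of $Q^\infty$ have $e$ edits in total, and that $|X|\ge(e+1)q$. Then they map some position of $X$ to the same residue modulo $q$.
\end{fact}
\begin{proof}
Both alignments match some length-$q$ fragment of $X$ exactly, and the rotations of $Q$ are distinct.
\end{proof}

Let $T'$ be the shortest fragment of $T$ that contains all fragments within $k$ edits of $P$. We find its right end by applying Theorem~\ref{thm:koc} to the reversed strings. A prefix and a suffix of $T'$ are each within $9k$ edits of a fragment of $Q^\infty$. They overlap in at least $m/2-3k\ge32kq$ positions. By Fact~\ref{fct:sync}, the two alignments can be joined. So both $P$ and $T'$ are within $18k$ edits of fragments of $Q^\infty$.

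\begin{lemma}\label{lem:refs}
Let $X$ be $P$ or a fragment of $T$ of length at least $m-k$. If $X$ has a reference of $w_t$-cost at most $18k$, then an optimal reference can be computed in $\tOh(m+k^3)$ time.
\end{lemma}
\begin{proof}
Use $X$ as the pattern and the length-$(q+|X|+18k)$ prefix of $Q^\infty$ as the text. If $X$ is a fragment of $T$, transpose the weights. Theorem~\ref{thm:koc} yields the occurrences with at most $18k$ edits that start in $[0\dd q)$. By Fact~\ref{fct:sync}, their starts are within $36k$ of each other modulo $q$. Apply Theorem~\ref{thm:verify}, with threshold $18k$, to the $\Oh(1)$ intervals that cover them.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:lip}]
We proceed in rounds $t=0,\dots,t^*$. We maintain a fragment $T'$ and a family $\mathcal{X}$ of intervals of length $\Oh(k)$. Before round $t$, two invariants hold.
\begin{enumerate}
\item Every position of $\Occ^w_k(P,T)$ lies in an interval of $\mathcal{X}$ or starts an occurrence contained in $T'$.
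\item Both $P$ and $T'$ have references of $w_t$-cost at most $18k$.
\end{enumerate}
For $t=0$, they hold with $\mathcal{X}=\emptyset$.

In round $t$, we compute optimal references by Lemma~\ref{lem:refs}. We then set up the bands and loads of Section~\ref{sec:structure} for $P$, $T'$, and $w_t$. We add to $\mathcal{X}$ the start intervals of the $\Oh(1)$ relevant bands that are not inner, and of all inner bands with $\mu_J>k$. By~\eqref{eq:load}, these are $\Oh(\rho k)$ intervals.

Suppose that $t<t^*$. We \emph{keep} an inner band if the periods of $P$ and the periods of $T'$ that span it have total cost at most $3k$. Since $w_t\le w$, every occurrence in $T'$ yields a $J$-path for some $J$. By Lemma~\ref{lem:filter}, either its start is covered by $\mathcal{X}$ or band $J$ is kept. If no band is kept, we end the rounds.

Otherwise, we shrink $T'$ to the range from the first column of the leftmost kept band to the last column of the rightmost one. Each of these two bands spans at least $m-K$ columns, so together they cover the range. The new $T'$ thus has a reference of $w_t$-cost at most $6k$, and $P$ has one of $w_t$-cost at most $3k$. As $w_{t+1}\le2w_t$, both invariants hold for the next round.

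In round $t^*$, we solve all inner bands by Theorem~\ref{thm:periodic}.

Finally, we apply Theorem~\ref{thm:verify} to $\tOh(\rho k)$ intervals of length $k$ that cover $\mathcal{X}$. The total time is $\tOh(m+\rho k^3)$ for each of the $\Oh(n/m)$ texts.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:gen}]
For the first bound, apply Theorems~\ref{thm:koc} and~\ref{thm:verify} to each of the $\Oh(n/m)$ texts. Every position belongs to $\Oh(1)$ of them, so we verify $\Oh(b)$ intervals in total. The second bound follows from the first one and Theorem~\ref{thm:struct}.

For the third bound, note that $q$ is unique. For any two witnesses of almost periodicity, some fragment of $P$ of length at least $m/(64k)$ is free of edits with respect to both. By the periodicity lemma, the two witnesses have the same length.

If $q>\tau$, we cap the weights at $k+1$ and apply Main Theorem~\ref{mt:lip} with $\rho=k+1$.

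Otherwise, we take the \emph{unit-cost} references of $P$ and $T'$ and let $\alpha_i$ and $\beta_u$ count their edits. Paths and kernels are still measured by $w$. Lemmas~\ref{lem:len}, \ref{lem:prop}, \ref{lem:run}, \ref{lem:mixed}, and~\ref{lem:calm} use neither the Lipschitz property nor~\eqref{eq:opt}, and $\rho$ enters them only through $L$. We apply them with $\rho=q$, so that $L=Cqr\ge4CK$.

By Lemma~\ref{lem:len}, the arcs of a $J$-path that are not trivial steps have total length at most $k+4K\le L/10$. Hence, every inner band is calm, and Lemma~\ref{lem:calm} solves all of them in $\tOh(m+qk^3)$ time. Theorem~\ref{thm:verify} handles the $\Oh(1)$ other bands.
\end{proof}

\begin{thebibliography}{CaKW23}

\bibitem[AKM$^+$87]{SMAWK}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~W. Shor, and R.~E. Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2:195--208, 1987.

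\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[BGK25]{BGK25}
I.~Boneh, E.~Gorbachev, and T.~Kociumaka.
Bounded weighted edit distance: Dynamic algorithms and matching lower bounds.
arXiv:2507.02548, 2025.

\bibitem[CaKW23]{CaKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance.
In \emph{FOCS}, 2023. arXiv:2305.06659.

\bibitem[CH02]{CH02}
R.~Cole and R.~Hariharan.
Approximate string matching: A simpler faster algorithm.
\emph{SIAM Journal on Computing}, 31(6):1761--1782, 2002.

\bibitem[CKW20]{CKW20}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster approximate pattern matching: A unified approach.
In \emph{FOCS}, 2020.

\bibitem[CKW22]{CKW22}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster pattern matching under edit distance.
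In \emph{FOCS}, 2022. arXiv:2204.03087.

\bibitem[CKW25]{CKW25}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Pattern matching under weighted edit distance.
In \emph{FOCS}, 2025. arXiv:2510.17752.

\bibitem[GK25]{GK25}
E.~Gorbachev and T.~Kociumaka.
Bounded edit distance: Optimal static and dynamic algorithms for small integer weights.
In \emph{STOC}, 2025. arXiv:2404.06401.

\bibitem[Kle05]{Kle05}
P.~N. Klein.
Multiple-source shortest paths in planar graphs.
In \emph{SODA}, 2005.

\bibitem[Koc26]{Koc26}
T.~Kociumaka.
Pattern matching with edits in $\tilde O(n+k^3\cdot n/m)$ time.
arXiv:2611.37493, 2026.

\bibitem[LV88]{LV88}
G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{Journal of Computer and System Sciences}, 37(1):63--78, 1988.

\bibitem[LV89]{LV89}
G.~M. Landau and U.~Vishkin.
Fast parallel and serial approximate string matching.
\emph{Journal of Algorithms}, 10(2):157--169, 1989.

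\bibitem[Sel80]{Sel80}
P.~H. Sellers.
The theory and computation of evolutionary distances: Pattern recognition.
\emph{Journal of Algorithms}, 1(4):359--373, 1980.

\bibitem[Wan26]{Wan26}
J.~Wang.
Bounded weighted edit distance with metric costs.
arXiv:2611.13984, 2026.

\end{thebibliography}
\end{document}
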